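# A Sharp Threshold for the Elimination of Chaos in Multimode, Intracavity-doubled Lasers with Spatial Hole-burning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stabilization of an intracavity-doubled laser by strong nonlinearity, observed numerically in [Pietrzyk & Danailov, 2000], is proved for the Baer-type rate equations. Let $N$ be the number of modes and $\eta$ the ratio of the round-trip time to the fluorescence lifetime. For any pattern of spatial hole-burning and any nonlinearity above an explicit value $\epsilon_c$, almost every solution converges to a single-mode steady state when $N\eta$ is small. The value $\epsilon_c$ is sharp for constant cross-saturation, and for hole-burning with sufficiently many modes: below it, for small $N\eta$, almost no solution converges to any steady state. The restriction on $N\eta$ is optimal in order of magnitude. For constant cross-saturation and a larger explicit nonlinearity, every solution converges, whatever $N$ and $\eta$. The main tool is a phase-volume estimate, which bounds the mean side-mode intensity even in the chaotic regime.

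## 1 Introduction

Sum-frequency generation couples the longitudinal modes of a laser containing a doubling crystal and can make its output fluctuate strongly [Baer, 1986]. One remedy for this "green problem" is to let very many modes oscillate [James et al., 1990; Magni et al., 1993]. The number required follows from linear stability theory [Wang & Mandel, 1993]. For the many-mode regime, a Lyapunov inequality for one pass through the crystal was recently proved in a phase-resolved model, and convergence of the full dynamics was shown numerically [Baer, 2026].

The opposite remedy is single-mode operation. A weak side mode suffers twice the nonlinear loss of the lasing mode, so the crystal itself can protect an established single-mode state. Conditions of this kind are known [Helmfrid & Tatsuno, 1994; Martin et al., 1997; Lu et al., 2014]. They do not tell whether a laser started in many modes reaches that state, or whether periodic or chaotic attractors coexist with it. Pietrzyk and Danailov [2000] integrated the rate equations for selected parameters and found that a large nonlinearity removes all modes but one, with or without spatial hole-burning. They gave neither a proof nor a formula for the threshold, and I know of no later global convergence theorem for these equations.

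The goal of this paper is to supply such theorems. Firstly, constant cross-saturation is treated for all mode numbers and round-trip times (Theorem 1). Then hole-burning is included. It is shown that for small $N\eta$ the local condition of side-mode suppression already implies convergence from almost every initial state (Theorem 2).

Several ideas are borrowed from population dynamics. Following the fastest-growing competitor goes back to [Grossberg, 1978], and unordered hypersurfaces in competitive systems to [Hirsch, 1988]. Volterra's function, the quadratic potential of symmetric competition, and Liouville's formula in logarithmic coordinates are standard tools [Hofbauer & Sigmund, 1998]. The convergence theorems of these works do not cover the dynamical gain variables, so the required estimates are derived below.

## 2 Basic Equations

Time is measured in units of the fluorescence lifetime $\tau_f$, and $\eta=\tau_c/\tau_f$, where $\tau_c$ is the round-trip time. The intensities $I_p$ and gains $G_p$ of $N\ge2$ modes obey

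$$\eta\dot I_p=I_pR_p,\qquad R_p=G_p-\alpha-\epsilon I_p-2\epsilon\sum_{q\ne p}I_q, \tag{1a}$$

$$\dot G_p=\gamma-\kappa_pG_p,\qquad \kappa_p=1+\sum_q\beta_{pq}I_q. \tag{1b}$$

Here $\alpha>0$ is the loss, $\gamma>\alpha$ the small-signal gain and $\epsilon>0$ the nonlinear coefficient. For a gain medium occupying $[z_0,z_0+l]$ in a cavity of length $L$, hole-burning gives [Bracikowski & Roy, 1991; Pietrzyk & Danailov, 2000]

$$\beta_{pq}=\frac{\beta_0}{3}\bigl(2+K(p-q)\bigr),\qquad K(n)=\frac1l\int_{z_0}^{z_0+l}\cos\frac{2\pi nz}{L}\,dz. \tag{2}$$

Only the following properties are assumed:

$$\beta_{pp}=\beta_0,\qquad 0\le\beta_{pq}\le\beta_0,\qquad b:=\min_{p\ne q}\beta_{pq}<\beta_0.$$

Put $\delta=\beta_0-b$. The total intensity and the side-mode intensity are

$$S=\sum_pI_p,\qquad \sigma=S-\max_pI_p.$$

A *solution* has initial data $I_p>0$, $0\le G_p\le\gamma$. These inequalities persist in time, and "almost every" refers to Lebesgue measure on such data. Since $\eta\dot S\le S(\gamma-\alpha-\epsilon S)$, every solution is bounded and eventually satisfies $S\le S_+:=\gamma/\epsilon$. Moreover,

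$$\int_0^\infty S\,dt=\infty. \tag{3}$$

Otherwise $S\to0$, because $\dot S$ is bounded. Then $R_p\to\gamma-\alpha>0$ and the intensities grow exponentially, a contradiction.

In the single-mode steady state $E_p$, mode $p$ has the intensity $s>0$ given by

$$(\alpha+\epsilon s)(1+\beta_0s)=\gamma. \tag{4}$$

A side mode $q$ has $R_q\le-\mu$ there, with equality if $\beta_{qp}=b$, where

$$\mu=\alpha+2\epsilon s-\frac{\gamma}{1+bs}. \tag{5}$$

The eigenvalues at $E_p$ are $R_q/\eta$ and $-\kappa_q$ for $q\ne p$, together with those of a $2\times2$ block with negative trace and positive determinant. Hence all $E_p$ are asymptotically stable if $\mu>0$. This is the familiar local condition.

To solve it for $\epsilon$, set $X=\epsilon s$. By (4), $\epsilon=\beta_0X(\alpha+X)/(\gamma-\alpha-X)$, which increases with $X$. Substitution in (5) shows that $\mu$ has the sign of

$$2\delta X^2+\bigl[(2b-\beta_0)\gamma+3\alpha\delta\bigr]X-\alpha\delta(\gamma-\alpha).$$

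If $X_c$ is the unique positive root of this quadratic, then $\mu$ has the sign of $\epsilon-\epsilon_c$, where

$$\epsilon_c=\frac{\beta_0X_c(\alpha+X_c)}{\gamma-\alpha-X_c}. \tag{6}$$

Both convergence proofs end with the following lemma.

**Lemma 1.** *Let $\tilde\epsilon,\tilde\beta>0$, and let bounded positive functions $I,G$ satisfy, as $t\to\infty$,*

$$\eta\dot I=I\bigl(G-\alpha-\tilde\epsilon I+o(1)\bigr),\qquad \dot G=\gamma-G\bigl(1+\tilde\beta I+o(1)\bigr).$$

*Then $(I,G)$ tends to the positive solution $(i,g)$ of $g=\alpha+\tilde\epsilon i=\gamma/(1+\tilde\beta i)$.*

*Proof.* The function $W=\eta\tilde\beta(I-i\ln I)+G-g\ln G$ has compact sublevel sets in the open quadrant and a unique minimum at $(i,g)$. Its derivative is

$$\dot W=-\tilde\epsilon\tilde\beta(I-i)^2-\frac{\gamma(G-g)^2}{gG}+o(1).$$

Above any level greater than $\min W$, this is eventually less than a negative constant. Thus $W\to\min W$. ∎

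## 3 Simplified Model – Constant Cross-Saturation

In this section $\beta_{pq}=b$ for all $p\ne q$, so that $\kappa_p=1+bS+\delta I_p$. Each set of $n$ modes supports a steady state with equal intensities $i$ and equal gains $g$, where

$$g=\alpha+(2n-1)\epsilon i=\gamma/\kappa,\qquad \kappa=1+(nb+\delta)i. \tag{7}$$

For $n\ge2$, opposite perturbations of two active modes are governed by the matrix

$$\begin{pmatrix}\epsilon i/\eta& i/\eta\\-\delta g&-\kappa\end{pmatrix}, \tag{8}$$

whose determinant is $(i/\eta)(\delta g-\epsilon\kappa)$.

**Theorem 1.** *Let $\epsilon>\gamma(2\beta_0-b)$. For every $N$ and every $\eta>0$, each solution converges to one of the states (7), and almost every solution converges to a single-mode state.*

*Proof.* Choose $m$ with $\gamma\beta_0/\epsilon<m<1-\gamma\delta/\epsilon$. Call a mode with maximal $R_p$ a *leader*, and put $r=\max_pR_p/\eta$. Solutions are analytic, so two of the functions $R_p$ agree either identically or at isolated times. One can therefore choose a piecewise constant leader $p(t)$, changed only when it is overtaken.

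*Step 1: the leader cannot decay quickly.* From $G_p\le\gamma$ it follows that $\dot G_p\ge-\gamma\beta_0S$. Also $\dot I_q\le rI_q$ for all $q$. Between changes of leader this gives

$$\eta\dot r=\dot R_p\ge-\gamma\beta_0S-\epsilon(2S-I_p)r.$$

The right side is positive if $r\le-m$. By (3), $r\le-m$ cannot hold forever. Hence $r\ge-m$ from some time $t_0$ on.

*Step 2: the leader changes finitely often.* For $x=I_p-I_q$ and $y=R_p-R_q=G_p-G_q+\epsilon x$, Eqs. (1) give

$$\dot y=\Theta x+\Bigl(\frac{\epsilon I_q}{\eta}-\kappa_p\Bigr)y,\qquad \Theta=\epsilon\Bigl(\kappa_p+\frac{R_p}{\eta}\Bigr)-\delta G_q. \tag{9}$$

If $p$ is the leader and $t\ge t_0$, then $\Theta\ge\epsilon(1-m)-\gamma\delta>0$. When $q$ overtakes $p$, one has $y=0$ and $\dot y\le0$, so $I_q\ge I_p$. Equality would imply $G_q=G_p$, and the two modes would coincide forever. Thus the new leader is strictly more intense than the old one.

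Consequently each ratio $I_j/I_{p(t)}$ is nonincreasing for $t\ge t_0$, both between changes and at them. A displaced leader has a ratio less than one and can never lead again. After at most $N-1$ changes one mode, say mode 1, leads forever.

*Step 3: convergence.* Each $I_q/I_1$ has a limit. If the limit is zero, then $I_q\to0$. If it is positive, then $y=R_1-R_q\ge0$ is integrable. Since $\dot y$ and $\ddot y$ are bounded, both $y$ and $\dot y$ tend to zero, and (9) gives $I_q-I_1\to0$.

Let $n$ modes, including mode 1, have a positive limiting ratio. Then $S=nI_1+o(1)$, and Lemma 1 applies to $(I_1,G_1)$ with $\tilde\epsilon=(2n-1)\epsilon$ and $\tilde\beta=nb+\delta$. All intensities therefore converge, and by (1b) so do all gains.

For $n\ge2$ the matrix (8) has a positive eigenvalue, because $\epsilon\kappa>\delta\gamma\ge\delta g$. By the center-stable manifold theorem [Shub, 1987], the initial data attracted to a steady state with a positive eigenvalue form a null set. There are only finitely many states (7). ∎

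The threshold of Theorem 1 cannot be lowered to $\epsilon_c$. The obstruction is the many-mode stabilization of [James et al., 1990; Wang & Mandel, 1993], which is needed here in the following form.

**Proposition 1.** *For every $\epsilon$ in a neighborhood of $\epsilon_c$ there is an $N_0$ such that the state (7) with $n=N$ is asymptotically stable whenever $N\ge N_0$ and $N\eta\ge\gamma$.*

*Proof.* The linearization splits into $N-1$ copies of (8) and an in-phase block. The latter has negative trace and positive determinant. The trace of (8) is negative because $\epsilon i<\gamma/N\le\eta$.

As $N\to\infty$, $Ni$ tends to the positive root $s_\infty$ of $(\alpha+2\epsilon s_\infty)(1+bs_\infty)=\gamma$. So the determinant of (8) is positive for large $N$ if $\epsilon<\gamma\delta/(1+bs_\infty)^2$. At $\epsilon=\epsilon_c$ one has $s_\infty=s$, and (4), (5) give

$$\epsilon_c=\frac{\gamma\delta}{(1+bs)(1+\beta_0s)}<\frac{\gamma\delta}{(1+bs)^2}.$$

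The required strict inequality persists near $\epsilon_c$. ∎

## 4 Full Model – Spatial Hole-Burning Included

For a general matrix $\beta_{pq}$ the identity (9) is lost, and a different argument is needed. In this section $c,C,C_j,\eta_0,S_-$ are positive constants depending only on $\alpha,\gamma,\beta_0,\epsilon$. In particular, they do not depend on $N$, $\eta$ or the off-diagonal coefficients.

**Theorem 2.** *There is a constant $c$ such that the following holds whenever $N\eta\le c|\mu|$.*

*(i) If $\epsilon>\epsilon_c$, almost every solution converges to one of the stable single-mode states $E_p$.*

*(ii) If $\epsilon<\epsilon_c$ and*

$$\text{for every }p\text{ there is a }q\ne p\text{ with }\beta_{qp}=b, \tag{10}$$

*then almost every solution fails to converge to any steady state.*

Condition (10) holds for constant cross-saturation. It holds for (2) as soon as $N\ge2n_0$, where $n_0\ge1$ minimizes $K$, since then one of $p\pm n_0$ lies in $\{1,\dots,N\}$. By Proposition 1, part (i) can fail for $N\eta\ge\gamma$. Thus the admissible number of modes, of order $1/\eta$, is optimal in order.

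The proof has three stages. The total intensity is first bounded from below. A volume estimate then shows that the side modes are weak on average. Finally, such a solution is shown to enter a region from which it cannot escape.

### Bounds on the total intensity

Define

$$Q=2S^2-\sum_pI_p^2,\qquad V=\sum_pI_p(G_p-\alpha)-\frac{\epsilon Q}2.$$

Then $\partial V/\partial I_p=R_p$, and

$$\eta\dot S=V-\frac{\epsilon Q}{2},\qquad S^2\le Q\le\min(2S^2,\;S^2+2S\sigma). \tag{11}$$

For $j=1,2$, let $s_j$ be the positive root of $f_j(S)=\gamma-(1+\beta_0S)(\alpha+j\epsilon S)$, so that $s_1=s$. Put

$$Y_j=\frac{\epsilon s_j^2}{2}-V,\qquad \lambda_j=2S\Bigl[\frac{\alpha\beta_0+j\epsilon}{\epsilon(s_j+S)}+j\beta_0\Bigr]\ge2\beta_0S.$$

**Lemma 2.** *For $\eta\le\eta_0$, every solution eventually satisfies $S_-\le S\le S_+$ and*

$$\dot Y_1\le-\lambda_1\bigl[Y_1-C_1(\eta+\sigma)\bigr]. \tag{12}$$

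*Proof.* Write $\rho=\eta\dot S/S$ and $k=1+\beta_0S\ge\kappa_p$. Then $\sum I_pG_p=S(\alpha+\rho)+\epsilon Q$, and $\sum I_pR_p^2\ge S\rho^2$ by the Cauchy–Schwarz inequality. Therefore

$$\dot V=\frac1\eta\sum_pI_pR_p^2+\sum_pI_p\dot G_p\ge\frac{S\rho^2}{\eta}-kS\rho+Sf_j(S)-k\epsilon(Q-jS^2).$$

Factorizing $f_j$, and using $V\ge S\rho+\epsilon S^2/2$ from (11), gives

$$Sf_j(S)=\lambda_j\frac{\epsilon(s_j^2-S^2)}2\ge\lambda_j(Y_j+S\rho).$$

Completing the square in $\rho$ now yields

$$\dot Y_j\le-\lambda_jY_j+\tfrac14\eta S(\lambda_j-k)^2+k\epsilon(Q-jS^2).$$

Once $S\le S_+$, the quantities $k$, $\lambda_j$ and $S/\lambda_j$ are bounded by constants. The two upper bounds on $Q$ then give (12) and $\dot Y_2\le-\lambda_2(Y_2-C_1\eta)$.

By (3), $\int\lambda_2\,dt=\infty$, so $\limsup Y_2\le C_1\eta$. If $C_1\eta_0<\epsilon s_2^2/4$, then eventually $V\ge\epsilon s_2^2/4$. By (11), $\eta\dot S\ge\epsilon(s_2^2/4-S^2)$ from then on. One may take $S_-=s_2/3$. ∎

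### The mean side-mode intensity

Put $\kappa_+=1+\beta_0S_+$, $\Lambda=2/(\epsilon S_-)$ and $C_0=\gamma\beta_0\Lambda S_+$. Decrease $\eta_0$ so that

$$\eta_0\gamma\beta_0\Lambda\le\epsilon/4,\qquad \eta_0\kappa_+\Lambda\le1/4. \tag{13}$$

Perturbations $\xi_p$ of $u_p=\ln I_p$ and $\zeta_p$ of $G_p$ obey equations of the form

$$\eta\dot\xi_p=\zeta_p+\epsilon J_p\xi_p-2\epsilon\sum_qJ_q\xi_q,\qquad \dot\zeta_p=-k_p\zeta_p-H_p\sum_q\beta_{pq}J_q\xi_q. \tag{14}$$

For infinitesimal perturbations, $J_p=I_p$, $k_p=\kappa_p$ and $H_p=G_p$.

**Lemma 3.** *Let $\eta\le\eta_0$. Suppose the coefficients of (14) are continuous on $[t_0,t_1]$, with $J_p>0$, $S_-\le\sum J_p\le S_+$, $0\le k_p\le\kappa_+$ and $0\le H_p\le\gamma$. If $\xi(t_1)=(1,\dots,1)$ and $\zeta(t_1)=0$, then for every $j$*

$$\xi_j(t_0)\ge\exp\int_{t_0}^{t_1}\Bigl[\frac\epsilon\eta\Bigl(2\sum_pJ_p-\max_pJ_p\Bigr)-C_0\Bigr]dt.$$

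*Proof.* Consider the adjoint system

$$\dot a_q=J_q\Bigl[\frac\epsilon\eta(2A-a_q)-\sum_p\beta_{pq}H_pd_p\Bigr],\qquad \dot d_p=\frac{a_p}{\eta}+k_pd_p,$$

and write $A=\sum a_p$, $D=\sum d_p$. Let $a(t_0)$ be the $j$-th unit vector and let $d(t_0)=0$. The quantity $a\cdot\xi-d\cdot\zeta$ is conserved, so $\xi_j(t_0)=A(t_1)$.

At $t_0$ all the square brackets are positive and $D<\Lambda A$. Suppose one of these inequalities first fails at a time $t'$. On $[t_0,t']$ one has $a_p\ge0$, $d_p\ge0$, $A\ge1$ and $D\le\Lambda A$. By (13), each bracket is then at least $3\epsilon A/(4\eta)>0$. Thus $D=\Lambda A$ at $t'$, and $\Lambda\dot A\ge3A/(2\eta)$. At that time

$$\dot D-\Lambda\dot A\le\frac A\eta\Bigl(1+\eta\kappa_+\Lambda-\frac32\Bigr)<0,$$

which is impossible at a first zero of $D-\Lambda A$.

The inequalities therefore hold throughout. Summing the equations for $a_q$ gives

$$\dot A/A\ge\frac\epsilon\eta\Bigl(2\sum_pJ_p-\max_pJ_p\Bigr)-C_0,$$

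and integration completes the proof. ∎

Write $\langle f\rangle=\limsup_{T\to\infty}T^{-1}\int_0^Tf\,dt$. The next result makes no assumption on the sign of $\mu$ or on the type of motion.

**Theorem 3.** *For $\eta\le\eta_0$ and every $N$, almost every solution satisfies*

$$\epsilon\langle\sigma\rangle\le\eta\Bigl(\Bigl\langle\sum_p\kappa_p\Bigr\rangle+C_0\Bigr). \tag{15}$$

*In particular, $\langle\sigma\rangle\le C_2N\eta$.*

*Proof.* Let $\Omega$ be the set of initial data for which $S_-\le S\le S_+$ at all $t\ge0$. By Lemma 2, every solution lies in $\Omega$ at some integer time. The time-$n$ maps are local diffeomorphisms, so preimages of null sets are null. It is therefore enough to treat data in $\Omega$.

Use the coordinates $u_1$ and

$$w=(u_2-u_1,\dots,u_N-u_1,G_1,\dots,G_N),$$

in which $\Omega$ is closed. Let $F$ be a compact subset of a slice $\Omega\cap\{u_1=\text{const}\}$. Let $\Psi_t$ be the map $w(0)\mapsto w(t)$ at this fixed value of $u_1(0)$.

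*Step 1: $\Psi_t$ is injective on $F$.* Suppose two distinct solutions $(u,G)$ and $(\tilde u,\tilde G)$ starting in $F$ have the same $w(t)$. Put $\xi=\tilde u-u$ and $\zeta=\tilde G-G$. After relabeling the solutions, $\xi(t)=(h,\dots,h)$ with $h>0$, and $\zeta(t)=0$.

These differences satisfy (14) with $k_p=\kappa_p$, $H_p=\tilde G_p$ and $J_p=(\tilde I_p-I_p)/\xi_p$, where $J_p=I_p$ if $\xi_p=0$. Let $[t_0,t]\subset[0,t]$ be the largest interval ending at $t$ on which all $\xi_p\ge0$. On it $I_p\le J_p\le\tilde I_p$, so Lemma 3 applies and gives $\xi_j(t_0)>0$ for all $j$. Hence $t_0=0$ and $\xi_1(0)>0$. This contradicts $\tilde u_1(0)=u_1(0)$.

*Step 2: side modes expand volume.* Let $M$ be the derivative of the full time-$t$ map in the coordinates $(u_1,w)$. Liouville's formula gives

$$\det M=\exp\int_0^t\Bigl(-\frac{\epsilon S}{\eta}-\sum_p\kappa_p\Bigr)dt'.$$

By Cramer's rule, $\det D\Psi_t=(M^{-1})_{11}\det M$. The entry $(M^{-1})_{11}$ equals $\xi_1(0)$ for the infinitesimal perturbation with $\xi(t)=(1,\dots,1)$ and $\zeta(t)=0$. By Lemma 3,

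$$\det D\Psi_t\ge\exp\int_0^t\Bigl(\frac{\epsilon\sigma}{\eta}-\sum_p\kappa_p-C_0\Bigr)dt'. \tag{16}$$

*Step 3: only polynomial volume is available.* The gains and the derivatives $\dot u_p$ are bounded on $\Omega$. Hence $\Psi_t(F)$ has volume $O(t^{N-1})$ as $t\to\infty$. By Step 1 and the change-of-variables formula, this volume equals $\int_F\det D\Psi_t\,dw$. It follows that

$$\int_F\sum_{n\ge1}n^{-N-1}\det D\Psi_n\,dw<\infty.$$

So $\det D\Psi_n=O(n^{N+1})$ at almost every point of $F$. Taking logarithms in (16), whose integrand is bounded, gives (15) at these points. Exhaustion of each slice by compact sets and Fubini's theorem finish the proof. ∎

Theorem 3 extends the known requirement on the number of modes to arbitrary attractors and arbitrary hole-burning: a fixed mean side-mode intensity needs $N$ of order at least $1/\eta$. The leading term of (15) is exact for large $N$. Indeed, where the $N$-mode state (7) loses stability through the vanishing of the trace of (8), it has $\epsilon\sigma=\eta(N-1)\kappa$, while the bound is $\eta(N\kappa+C_0)$.

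### Proof of Theorem 2

Since $|\mu|\le2\gamma$, a small enough $c$ ensures $\eta\le\eta_0$. Fix a solution with $\langle\sigma\rangle\le C_2N\eta$, and consider times late enough for Lemma 2 to apply.

*(i)* Introduce the bounded Lipschitz functions

$$Y=(Y_1)_+,\qquad U=(s-S)_+,\qquad Z=\Bigl(\max_qG_q-\frac\gamma{1+bs}\Bigr)_+,$$

where $(\cdot)_+$ is the positive part. Where $S<s$, Eq. (11) gives

$$\eta\dot S\ge\frac\epsilon2(s^2-S^2)-Y-\epsilon S\sigma\ge\frac{\epsilon s}{2}U-Y-\epsilon s\sigma.$$

Where $Z>0$, the bound $\kappa_q\ge1+bS$ shows that a maximal gain satisfies

$$\dot G_q\le\gamma-(1+bs)G_q+\gamma bU\le-Z+\gamma\beta_0U.$$

Together with (12), these estimates give a constant $C\ge1$ such that, for almost all $t$,

$$\dot Y\le-\nu_1\bigl[Y-C(\eta+\sigma)\bigr],\qquad \dot U\le-\nu_2\bigl[U-C(Y+\sigma)\bigr],\qquad \dot Z\le-\bigl[Z-CU\bigr], \tag{17}$$

with $\nu_1=2\beta_0S_-$ and $\nu_2=\epsilon s/(2\eta)$.

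Averaging (17) in time gives

$$\langle Y\rangle\le C(\eta+\langle\sigma\rangle),\qquad \langle U\rangle\le C(\langle Y\rangle+\langle\sigma\rangle),\qquad \langle Z\rangle\le C\langle U\rangle.$$

Hence $\langle\sigma+Y+U+Z\rangle<\theta:=C_3N\eta$ for some $C_3\ge1$. There is thus a time $t_*$ at which all four quantities are less than $\theta$.

Let $p$ be the strongest mode at $t_*$, and put $\sigma_p=S-I_p\ge\sigma$. For $t\ge t_*$, and as long as $\sigma_p\le\theta$, the inequalities (17) give successively

$$Y\le2C\theta,\qquad U\le3C^2\theta,\qquad Z\le3C^3\theta.$$

During that time every $q\ne p$ satisfies

$$R_q=G_q-\alpha-2\epsilon S+\epsilon I_q\le-\mu+Z+2\epsilon U+\epsilon\sigma_p\le-\mu+C_4\theta.$$

Choose $c\le1/(2C_3C_4)$. Then $\eta\dot\sigma_p\le-\mu\sigma_p/2$. So $\sigma_p$ never reaches $\theta$, and it decays exponentially. Lemma 1, with $\tilde\epsilon=\epsilon$ and $\tilde\beta=\beta_0$, gives $I_p\to s$. By (1b), the solution tends to $E_p$.

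*(ii)* Suppose the solution converges. Its limit has $S\ge S_-$ and $\sigma\le C_2N\eta$. It also has $R_q\le0$ for all $q$, since otherwise $I_q$ would grow without bound.

The strongest mode $p$ of the limit has $R_p=0$. Hence $\gamma=\kappa_pG_p\ge(1+\beta_0I_p)(\alpha+\epsilon I_p)$, which means that $I_p\le s$. For the mode $q$ supplied by (10), $\kappa_q\le1+bs+\beta_0\sigma$. Therefore

$$R_q\ge\frac{\gamma}{1+bs}-\gamma\beta_0\sigma-\alpha-2\epsilon(s+\sigma)=|\mu|-(\gamma\beta_0+2\epsilon)\sigma.$$

This is positive if $cC_2(\gamma\beta_0+2\epsilon)<1$, a contradiction. ∎

### Comparison with the published simulations

Pietrzyk and Danailov [2000] use $\alpha=0.015$, $\gamma=0.12$ and $\beta_0=0.06$. For constant cross-saturation, $b=2\beta_0/3$, Eq. (6) gives $X_c\approx8.64\times10^{-3}$ and

$$\epsilon_c\approx1.27\times10^{-4}.$$

In their Fig. 4 several modes survive at $\epsilon=1.25\times10^{-4}$, and only one survives at $1.30\times10^{-4}$.

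Their cavity has $L=1.2$ m, $l=6$ mm and $z_0=12$ mm, so that

$$K(n)=\cos\frac{\pi n}{40}\cdot\frac{\sin(\pi n/200)}{\pi n/200}.$$

Since $K(40)<0$ and $|K(n)|<|K(40)|$ for $n>40$, the minimum is attained at some $n_0\le40$. Its value is about $-0.936$. For $N\ge80$, condition (10) therefore holds with $b\approx0.0213$, and

$$\epsilon_c\approx1.1\times10^{-3}.$$

Hole-burning raises the threshold almost ninefold. This agrees with the absence of stabilization that they report for $N=200$ and $\epsilon=10^{-4}$.

These comparisons are consistency checks only. The constant $c$ has not been optimized, and it is not claimed that the simulated parameters satisfy $N\eta\le c|\mu|$.

## 5 Conclusions

In this paper the elimination of chaos by strong nonlinearity has been proved for the Baer-type rate equations.

Firstly, constant cross-saturation was considered. For $\epsilon>\gamma(2\beta_0-b)$ every solution converges, and almost every solution selects one mode, for all $N$ and $\eta$.

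Then arbitrary hole-burning was included. For $\epsilon>\epsilon_c$ and $N\eta\le c\mu$, the single-mode states attract almost every initial condition. No periodic, chaotic or multimode attractor with a basin of positive measure can then coexist with them. Under condition (10) the value $\epsilon_c$ cannot be lowered, and in general the restriction $N=O(1/\eta)$ cannot be removed.

Two questions remain open: the best threshold valid for all $N$ and $\eta$ in the simplified model, and an analogue of Theorem 1 with hole-burning. All the results concern the intensity equations (1), which omit noise and the phase-sensitive couplings studied in [Baer, 2026].
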